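\documentclass[12pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{times}
\usepackage{setspace}
\usepackage{chngcntr}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\proofinapp}[1]{\noindent\textit{Proof.} See Appendix~\ref{#1}.\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Assignment and Growth with Networked Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper finds the highest growth rate that an organization can achieve by reassigning workers who learn from one another. Workers are placed in $N$ units, and learning within a unit follows a monotone technology with constant returns, which may be nonlinear, random, and dependent on the evaluation rule. As $N$ grows, the optimal growth factor converges to the smallest $\ell_p$ operator norm of the technology. For a spillover matrix $M$, the limit is $\min_p\|M\|_p$. Under a regularity condition, a finite organization falls short of the limiting rate by $(\chi+o(1))/(\log N)^2$, with $\chi$ explicit. A fixed job ladder that uses only the ranking of workers is optimal to this order. When $\chi>0$, balanced growth at this rate requires a Pareto distribution of skill whose exponent is the minimizing $p$. For almost every positive spillover matrix with at least three positions, positive and negative assortative assignment both lose growth, by an amount that does not vanish with size.
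\end{abstract}

\newpage
\onehalfspacing

\section{Introduction}

Workers acquire much of their skill from their colleagues \citep{JOR2021,HLMP2024}. What they learn depends on whom they work with and on the positions they hold. An assignment therefore determines both current output and the workforce that will be available for all later assignments.

\citet{CC2026} study evaluation and assignment when a network carries spillovers across positions and types are fixed. Their planner sorts agents by the total spillover of each position, positively or negatively according to the evaluation rule. They leave open what happens when agents learn, and when competition changes the spillovers themselves. With learning, the state of the planner's problem is the whole distribution of skill, and the team that learns most today may leave behind workers from whom no good team can be formed tomorrow.

This paper solves the long-run version of that problem for large organizations. There are $N$ units with $n$ positions each. In every period the planner assigns the $nN$ agents to jobs and chooses an evaluation regime for each unit. The types in a unit are then updated by a learning technology. I require the technology to be monotone, to have constant returns and bounded shocks, and to be able to train a novice. No complementarity, concavity or symmetry is assumed. As an application, think of a consulting firm that staffs its projects anew each year, with roles that differ in how much their holders teach and learn.

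The first result is a formula for optimal growth. Value an agent of type $a$ at $a^q$, and compute the largest proportional gain in value that a single team can produce in one period. Every exponent $q$ gives an upper bound on growth. I show that the smallest of these bounds is exactly the limit of optimal growth as $N\to\infty$. A dynamic problem over distributions thus reduces to a static problem for one team and a search over one number. The limit is approached by listing the jobs once and always giving the $k$-th job to the $k$-th best agent.

The second result determines the cost of being finite. Under a regularity condition, optimal growth is below its limit by $(\chi+o(1))/(\log N)^2$, where $\chi$ is computed from the same static problem. The bound holds for all history-dependent policies, and a job ladder attains it.

These results have implications for sorting and inequality. The planner builds teams with the same skill ratios at many different skill levels, so that the same position is held by strong and weak agents in different units. When $\chi>0$, balanced growth at the optimal rate forces a Pareto distribution of skill. With linear spillovers, the assortative rules that are optimal for fixed types generically lose growth. Reciprocal spillovers are an exception in which reassignment adds nothing to growth.

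The paper relates to three strands of the literature. The first studies sorting. Static theory runs from \citet{Becker1973} to recent work on teams and peer effects \citep{BTZ2021,KW2026}. With evolving types, \citet{AS2010} show that assortative matching can fail, and \citet{Anderson2015} gives sufficient conditions for it to be efficient. The results here determine optimal growth whether or not assortative matching is efficient, for teams of any size with asymmetric roles.

The second strand links interaction to growth. \citet{Benabou1996} compares stratified and integrated economies. \citet{Jovanovic2014} studies the matching of young to old workers, and \citet{Luttmer2015} that of students to teachers. \citet{LM2014} and \citet{PT2014} study learning through random meetings, and \citet{Staley2011} finds a bounded scale effect in such a setting. Traveling waves and Pareto tails are familiar from this work. To my knowledge, neither a formula for the optimum over all assignment policies with a general team technology nor its finite-population correction was known.

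The third strand supplies mathematical precedents. Bounding growth by prices goes back to \citet{vN1945}. \citet{AN2008} and \citet{MPST2024} show that inequalities between $\ell_p$ norms or Laplace transforms imply dominance after adding a suitable catalyst. \citet{EMT2003} give a related criterion for a module of polynomials to contain a positive element. Lemma~\ref{lem:caps} below is in the same spirit, and the appearance of $\ell_p$ norms in the linear case is also suggested by the theorem of \citet{Krivine1976}. \citet{Axtell2009} study the largest spectral radius of a permuted matrix of fixed size. The $(\log N)^{-2}$ correction and its sine profile were discovered by \citet{BD1997}, and \citet{BG2010} proved the correction for branching random walks with selection. For bounded steps, their theorem is a special case of Proposition~\ref{prop:size}. The new feature is that the planner controls the composition of teams. This changes the constant, and it allows technologies that reduce dispersion. Apart from textbook results, the proofs are self-contained.

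Section~\ref{sec:model} sets out the model, and Section~\ref{sec:analysis} derives optimal growth. Section~\ref{sec:sorting} turns to inequality and assortative assignment. Section~\ref{sec:conclusion} discusses limitations. Proofs are in the appendix.

\section{Model}\label{sec:model}

An organization has $N$ units, each with positions $j=1,\dots,n$, where $n\ge2$. A \emph{job} is a position in a particular unit. There are $nN$ agents, and $A_t\in\R_{++}^{nN}$ is the profile of their types at date $t=0,1,\dots$. For $0<q<\infty$ write $\|a\|_q=(\sum_ja_j^q)^{1/q}$, and let $\|a\|_\infty=\max_ja_j$.

\subsection{Timing and learning}

In each period the planner assigns one agent to every job and chooses, for each unit, an evaluation regime $\omega$ from a finite set $\Omega$. If the types in a unit are $a\in\R^n_+$, listed by position, its members leave with types
\[
F(a,\omega,\zeta)\in\R_+^n .
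\]
The shock $\zeta$ is drawn after the assignment, independently and identically across units and dates, and $F$ is measurable in $\zeta$.

\begin{assumption}[Constant returns]\label{ass:crs}
Each map $F(\cdot,\omega,\zeta)$ is continuous, nondecreasing and homogeneous of degree one. There are constants $0<\underline f\le\bar f<\infty$ with $\underline f\le F_j(\one,\omega,\zeta)\le\bar f$ for all $j,\omega,\zeta$.
\end{assumption}

\begin{assumption}[A novice can be trained]\label{ass:novice}
For some regime $\omega_0$ and position $k$, we have $F_j(\one-e_k,\omega_0,\zeta)\ge\underline f$ for all $j,\zeta$, where $e_k$ is the $k$-th unit vector.
\end{assumption}

The leading case is \emph{linear spillovers}, $F(a)=Ma$. Here $M$ is the spillover structure of \citet{CC2026}, and an agent's effective advantage in one period becomes her type in the next. The assumptions also allow learning from the best colleague, CES aggregates of colleagues' types with a positive exponent, and random individual discovery. The dependence on $\omega$ captures, in reduced form, the effect of evaluation on how much agents study and share.

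\subsection{Planner's problem}

A \emph{policy} chooses assignments and regimes as a function of the history, including past shocks. Its \emph{growth rate} is
\[
\limsup_{T\to\infty}\frac1T\,\E\log\|A_T\|_1 .
\]
Let $\gamma_N$ be the supremum of this rate over all policies. By Assumption~\ref{ass:crs}, it does not depend on $A_0$. It is nondecreasing in $N$, since an additional unit can be left on its own.

To connect this objective to output, suppose that spillovers are linear and that each unit plays the contest of \citet{CC2026} in every period. No agent spends more on effort than the prize is worth, so effort is bounded. Hence, if types grow and effective advantage has positive weight in output, output grows at the same rate as total type.

Two simple kinds of policy will be enough. Both fix the regime of each unit forever. A \emph{rank ladder} lists the jobs in a fixed order and, at every date, gives the $k$-th job to the agent with the $k$-th highest type. A \emph{fixed rotation} applies the same permutation of jobs after every period, and so uses no information about types.

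\section{Analysis}\label{sec:analysis}

\subsection{Optimal growth in a large organization}

For $a\in\R_+^n\setminus\{0\}$ and $0<q<\infty$, define
\[
\Gamma(q,a,\omega):=\frac1q\log\frac{\E\|F(a,\omega,\zeta)\|_q^q}{\|a\|_q^q},
\]
and let $\Gamma(\infty,a,\omega):=\log(\operatorname{ess\,sup}\|F(a,\omega,\zeta)\|_\infty/\|a\|_\infty)$. Put
\begin{equation}\label{eq:lambda}
\lambda(q):=\max_{a,\omega}\Gamma(q,a,\omega),
\qquad
\gamma^*:=\min_{0<q\le\infty}\lambda(q).
\end{equation}
Thus $e^{\lambda(q)}$ is the $\ell_q$ operator norm of the technology. The minimum exists because $\lambda$ is lower semicontinuous on $(0,\infty]$ and, by Assumption~\ref{ass:novice}, $\lambda(q)\ge\log\underline f+q^{-1}\log\frac n{n-1}$.

\begin{proposition}[Optimal growth]\label{prop:growth}
Under Assumptions~\ref{ass:crs} and~\ref{ass:novice}, $\gamma_N\le\gamma^*$ for every $N$, and
\[
\lim_{N\to\infty}\gamma_N=\gamma^* .
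\]
For every $\gamma<\gamma^*$ and all large $N$, there is a rank ladder under which the type of every agent grows at rate at least $\gamma$ almost surely. If there are no shocks, a fixed rotation does the same.
\end{proposition}

\proofinapp{app:growth}

The upper bound holds because reassignment does not change the sum of the $q$-th powers of types. The substance of the proposition is that there is no other obstacle to growth. To sustain a rate $\gamma$, the planner needs a collection of teams that, after types are deflated by $e^\gamma$, produces at least as many agents above each threshold as it uses. Suppose that copies of one team are run at all log skill levels $\ell$, with density $e^{-q\ell}$ for some $q>0$. This infinite collection has a surplus at every threshold exactly when $\Gamma(q,a,\omega)>\gamma$. A finite collection must thin out at the top and at the bottom, so its local exponent passes through all values. This is why every exponent matters and the worst one determines growth.

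\begin{example}[Reassignment creates growth]\label{ex:rotation}
Let $n=5$ and $F(a)=0.19\,(a_1+a_2+a_3+a_4)\,(2,1,1,1,1)$. The first position learns twice as much as the others, and the last learns without teaching. A single unit shrinks in the long run by at least $5$ percent per period, however it is staffed. For $q\ge1$,
\[
e^{\lambda(q)}=0.76\,\bigl((2^q+4)/4\bigr)^{1/q}\ge0.76\sqrt2\approx1.075,
\]
with equality at $q=2$, and $\lambda(q)\ge\lambda(1)$ for $q<1$. Many such units, linked by a fixed rotation, grow by more than $7$ percent per period.
\end{example}

\begin{example}[Combining evaluation regimes]\label{ex:regimes}
Let $n=2$. Under a competitive regime nothing is shared, and each agent's type is independently multiplied by $g>1$ with probability $1/2$. Under a cooperative regime nothing is discovered, and both agents leave with the higher type. Used alone, the regimes give growth rates $\frac12\log g$ and $0$. When both are available,
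\[
\lambda(q)=\frac1q\log\max\Bigl\{\frac{1+g^q}2,\;2\Bigr\},
\qquad
\gamma^*=\frac{\log2}{\log3}\log g\approx0.63\log g .
\]
The planner therefore needs both regimes.
\end{example}

\subsection{The cost of finite size}

The next assumption requires the static problem \eqref{eq:lambda} to have a regular solution.

\begin{assumption}[Regularity]\label{ass:regular}
(i) The function $\lambda$ has a unique minimizer $p$, and $p<\infty$.

(ii) For $q$ near $p$, $\Gamma(q,\cdot,\cdot)$ has a unique maximizer $(a^*(q),\omega^*)$ with $\|a^*(q)\|_p=1$. The regime $\omega^*$ and the support of $a^*(q)$ do not depend on $q$. The logarithms of the positive coordinates of $a^*(q)$, and of all coordinates of $F(a^*(q),\omega^*,\zeta)$, are smooth in $q$. They and each of their derivatives are bounded uniformly in $\zeta$.

(iii) $\lambda''(p)>0$.
\end{assumption}

Part (ii) makes $\lambda$ smooth near $p$. Call $a^*:=a^*(p)$ the \emph{ideal team}, and call the $p$-th power of an agent's type her \emph{value}. Let $\hat a:=e^{-\gamma^*}F(a^*,\omega^*,\zeta)$, and define
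\begin{equation}\label{eq:Delta}
\Delta:=\E\sum_j\hat a_j^{\,p}(\log\hat a_j)^2-\sum_j(a_j^*)^p(\log a_j^*)^2,
\qquad
\chi:=\frac{\pi^2\Delta^2}{2\lambda''(p)},
\end{equation}
where terms with $a_j^*=0$ are zero. Since $\lambda'(p)=0$, the value-weighted mean of log type is the same for $a^*$ and $\hat a$. So $\Delta$ is the change in the value-weighted variance of log type within the ideal team. It can have either sign.

\begin{proposition}[Cost of finite size]\label{prop:size}
Under Assumptions~\ref{ass:crs}--\ref{ass:regular}, as $N\to\infty$,
\[
\gamma_N=\gamma^*-\frac{\chi+o(1)}{(\log N)^2}.
\]
There are rank ladders, and without shocks fixed rotations, under which every agent's type grows at least at a rate of this form.
\end{proposition}

\proofinapp{app:size}

If only ideal teams were used, the value-weighted variance of log type in a large workforce would change by $\Delta$ in every period. This cannot continue, because almost all value lies in a range of log types of length about $(\log N)/p$. The planner has to offset the change, and does so by distorting teams slightly at each level. A longer range allows smaller distortions.

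When the best team does not depend on $q$, we have $\Delta=p\lambda''(p)$ and $\chi=\pi^2p^2\lambda''(p)/2$, which is the constant of \citet{BD1997}. In particular, let $F(a)=(e^{\zeta_1}a_1,e^{\zeta_2}a_1)$ with $\zeta_1,\zeta_2$ bounded and i.i.d. By monotonicity it is optimal to place the best $N$ agents in the first position, and this is the process studied by \citet{BG2010}. In general $\Delta$ and $\lambda''(p)$ are separate parameters.

\subsection{Linear spillovers}

Write $\|M\|_q$ for the $\ell_q$ operator norm and $\rho(M)$ for the spectral radius. Let $\mathcal U$ be the set of $n\times n$ matrices with positive entries, a unique largest row sum and a unique largest column sum. Almost every positive matrix belongs to $\mathcal U$.

\begin{corollary}[Linear spillovers]\label{cor:linear}
Let $F(a)=Ma$, where $M\ge0$ has a positive diagonal and is not a diagonal matrix. Then, with $P$ ranging over permutation matrices,
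\[
e^{\gamma^*}=\min_{1\le q\le\infty}\|M\|_q=\lim_{N\to\infty}\max_P\rho\bigl(P(I_N\otimes M)\bigr).
\]
For $M\in\mathcal U$ the following also hold.
\begin{enumerate}
\item Assumption~\ref{ass:regular} is satisfied, with $1<p<\infty$. Up to scale, the ideal team is the unique positive solution of
\begin{equation}\label{eq:foc}
e^{p\gamma^*}a_k^{p-1}=\sum_jM_{jk}(Ma)_j^{p-1},\qquad k=1,\dots,n.
\end{equation}
\item A permanent assignment attains $\gamma^*$ if and only if the left Perron vector of $M$ is proportional to a positive entrywise power of the right Perron vector. This is the case when $M$ is symmetric.
\item If $n\ge3$, then $\Delta\ne0$ for almost every $M\in\mathcal U$.
\end{enumerate}
\end{corollary}

\proofinapp{app:linear}

The right side of \eqref{eq:foc} is the dynamic counterpart of the index $b_k=\sum_jM_{jk}$ of \citet{CC2026}. A spillover is now weighted by the marginal value of its recipient, who will go on to teach others.

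Their requirement of pairwise stability costs no growth in the linear model. If evaluation puts all weight on effort, an agent's contest payoff depends only on her job. Under a fixed rotation, two agents who swap jobs then exchange their payoff streams and gain nothing jointly.

\section{Inequality and the Loss from Assortative Assignment}\label{sec:sorting}

Throughout this section Assumptions~\ref{ass:crs}--\ref{ass:regular} hold. Summing over units, with types $a$ and regimes $\omega$, gives
\begin{equation}\label{eq:account}
\E\bigl[\|A_{t+1}\|_p^p\mid\text{history}\bigr]
=e^{p\gamma^*}\sum_{\text{units}}\|a\|_p^p\,e^{-p(\gamma^*-\Gamma(p,a,\omega))}.
\end{equation}
A policy with growth close to $\gamma^*$ must therefore keep most value, at most dates, in units whose types are nearly proportional to $a^*$. The next two results concern the skill levels at which these units operate.

\subsection{The distribution of skill}

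\begin{definition}[Balanced profile]
A profile is \emph{balanced at rate $\gamma$} if, for some assignment and regimes and for every $z\in\R$, the expected number of agents whose next type is at least $e^{z+\gamma}$ is no smaller than the number whose current type is at least $e^z$.
\end{definition}

Without shocks, this is a balanced growth path with free disposal of skill. Write $A_{(k)}$ for the $k$-th highest type in a profile $A$.

\begin{proposition}[Pareto law]\label{prop:pareto}
Suppose $\Delta\ne0$. There are profiles $A^N$ of $nN$ types that are balanced at rates $\gamma^*-(\chi+o(1))/(\log N)^2$. Every such sequence satisfies, for each $u\in(0,1)$,
\[
A^N_{(k)}/A^N_{(1)}=k^{-1/p+o(1)}\qquad\text{at }k=\lceil N^u\rceil .
\]
\end{proposition}

\proofinapp{app:pareto}

The result needs neither shocks nor differences in learning ability. Inequality arises because the planner uses the whole available range of skill levels.

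\subsection{Assortative assignment}

Say that a policy \emph{stratifies} positions $j\ne k$ if, at each date, all occupants of one of them have types at least as high as all occupants of the other. With linear spillovers, positive and negative assortative assignment both stratify any two positions with $b_j\ne b_k$. So does any policy that switches between them over time.

\begin{proposition}[Growth loss from assortative assignment]\label{prop:assortative}
Suppose that there are no shocks, that $a^*$ is strictly positive, and that $\Delta\neq0$. There is $\varepsilon>0$ such that, for every $N$, every policy that stratifies two positions has growth rate at most $\gamma^*-\varepsilon$.
\end{proposition}

\proofinapp{app:assortative}

By Corollary~\ref{cor:linear}, this applies to almost every positive spillover matrix with $n\ge3$. Stratification forces all nearly ideal teams to have similar skill levels, so additional units do not lengthen the range over which the planner can work.

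\paragraph{Empirical implications.} In an organization that is run for growth, skill ratios between roles should be similar across the units that hold most value, while the skill distributions of different roles should overlap widely. The model also gives a restriction across data sets. The exponent $p$ can be computed from an estimated learning function, and it should match the Pareto exponent of skill.

\section{Conclusion}\label{sec:conclusion}

When agents learn from each other under constant returns, a static problem for one team determines the optimal growth of a large organization. In regular cases it also determines the cost of finite size, the composition of teams and the distribution of skill. Promotion by rank is enough to attain this growth.

Several questions remain. The criterion is long-run growth, and I do not solve for the transition under discounting. Proposition~\ref{prop:size} does not cover technologies for which two different teams are optimal at the minimizing exponent, as in Example~\ref{ex:regimes}. Finally, the effect of evaluation on learning is taken as given. Deriving it from the choices of forward-looking agents on a ladder would be a natural next step.

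\appendix
\counterwithin{lemma}{section}
\section{Proofs}

The letters $c$ and $C$ denote positive constants that do not depend on $N$ or $L$ and may change from line to line.

\subsection{Constructing rank ladders}\label{app:ladders}

Fix a rate $\gamma$. A \emph{team} is a pair $\tau=(x,\omega)$, where $x\in\R^n$ lists log types, called \emph{inputs}. Its \emph{outputs} are the bounded random variables $y_j=\log F_j(e^x,\omega,\zeta)-\gamma$. By homogeneity, a copy of $\tau$ at \emph{location} $\ell$, with inputs $\ell+x_j$, has outputs $\ell+y_j$. Define
\[
s_\tau(z):=\sum_j\bigl(\Pr[y_j\ge z]-\one\{x_j\ge z\}\bigr),
\qquad
\hat s_\tau(q):=\int e^{qz}s_\tau(z)\,dz=\sum_j\E\int_{x_j}^{y_j}e^{qz}dz .
\]
The function $s_\tau$ has compact support and $|s_\tau|\le n$. Call $\tau$ \emph{productive at} $q\in\R$ if $\hat s_\tau(q)>0$. For $q>0$ this is equivalent to $\Gamma(q,e^x,\omega)>\gamma$. By continuity of $F$, such a team exists whenever $\lambda(q)>\gamma$.

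A \emph{strand} consists of an interval of locations, a continuous density $m(\ell)\ge0$, and teams $\tau(\ell)$ with a common regime, such that each $\ell+x_j(\ell)$ is continuous and nondecreasing. Each $\ell+y_j(\ell)$ is then nondecreasing for every $\zeta$. An \emph{array} is a finite family of strands, and its \emph{surplus} is
\[
R(z):=\sum_i\int m_i(\ell)\,s_{\tau_i(\ell)}(z-\ell)\,d\ell .
\]
A \emph{plan} is an array of bounded strands, together with an interval $J=[z_-,z_+]$ such that all inputs $\ell+x_j$ are at most $z_+$ and all outputs $\ell+y_j$ are at least $z_-$. Given an upper bound $K$ on all the $x_j$ and $y_j$, let $H(z)$ be the mass at locations $\ell\ge z-K$. Only these locations contribute to $R(z)$.

\begin{lemma}[From plans to ladders]\label{lem:round}
Consider a plan with $I$ strands and total mass one. Suppose that $R\ge h$ and $R\ge rH$ on $J$, where $h>0$ and $0<r\le1$. Let $Nh\ge6nI$ and put
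\[
\epsilon_N:=nN\exp\bigl(-Nrh/(4n^2)\bigr).
\]
Then some profile of $nN$ types is balanced at rate $\gamma$. Under some rank ladder every type grows at rate at least $\gamma-|J|\epsilon_N$, almost surely and in expectation. If there are no shocks and $\epsilon_N<1$, a fixed rotation makes every type grow at rate at least $\gamma$.
\end{lemma}

\begin{proof}
On each strand, for every integer $k\ge1$ such that $k/N$ does not exceed the strand's mass, place a team at a location with mass $k/N$ above it. Fewer than $I$ of the $N$ units remain. Fill them with copies of a team already placed. The exponentials of the inputs form a \emph{target profile}.

Let $X(z)$ be the number of outputs at or above $z$ minus the number of inputs at or above $z$. For $z\notin J$ we have $X(z)\ge0$. On one strand, the locations at which a given input or output is at least $z$ form an upper interval. The number of teams placed in that interval differs from $N$ times its mass by at most one. Counting also the additional copies, we get
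\[
\E X(z)\ge NR(z)-3nI\ge NR(z)/2\qquad(z\in J).
\]
So the target profile is balanced. At most $NH(z)+I\le2NR(z)/r$ teams contribute to $X(z)$. Their contributions are independent, and each lies in an interval of length $n$. Hoeffding's inequality gives
\[
\Pr[X(z)<0]\le\exp\bigl(-NrR(z)/(4n^2)\bigr)\le\exp\bigl(-Nrh/(4n^2)\bigr).
\]
Take a union bound over the $nN$ values of $z$ that are inputs. With probability at least $1-\epsilon_N$, the $k$-th highest output is at least the $k$-th highest input for every $k$. Call this event a success.

List the jobs by their target types and use the resulting rank ladder. Let $u_t$ be the largest number such that each job's occupant at date $t$ has at least $e^{u_t}$ times its target type. By monotonicity and homogeneity, $u_{t+1}\ge u_t+\gamma$ if the shocks at date $t$ give a success, and $u_{t+1}\ge u_t+\gamma-|J|$ in any case. Successes are i.i.d.\ over time, which proves the growth bound. Without shocks, $\epsilon_N<1$ makes success certain. It then suffices to move the occupant of the job with the $k$-th highest target output to the job with the $k$-th highest target input.
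\end{proof}

The next lemma closes an infinite exponential array at either end. I call the replacements \emph{caps}.

\begin{lemma}[Caps]\label{lem:caps}
Let $\tau$ be productive at $q_0>0$, and place it at all $\ell\in\R$ with density $e^{-q_0\ell}$.
\begin{enumerate}
\item If $\lambda>\gamma$ on $[q_0,\infty]$, the part at $\ell>0$ can be replaced by finitely many bounded strands in $[0,\infty)$ so that, for some $z_+>0$, all inputs are at most $z_+$ and $R>0$ on $(-\infty,z_+]$.
\item If $\lambda>\gamma$ on $(0,q_0]$, the part at $\ell<0$ can be replaced by finitely many bounded strands in $(-\infty,0]$ so that, for some $z_-<0$, all outputs are at least $z_-$ and $R>0$ on $[z_-,\infty)$.
\end{enumerate}
In both cases each strand uses a single team, and $R$ is continuous.
\end{lemma}

\begin{proof}
\emph{Part 1.} The maximum defining $\lambda(\infty)$ is attained at $a=\one$. So some team $\tau'$ with all inputs equal to zero has a positive output with positive probability. There are then $d,c>0$ with $s_{\tau'}\ge c$ on $(0,d]$, and $s_{\tau'}\ge0$ on $(0,\infty)$. Choose $Q>q_0$ so large that
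\begin{equation}\label{eq:top}
\int_z^\infty e^{Qy}s_{\tau'}(y)\,dy\ge\frac{c(e^{Qd}-1)-n}{Q}>0
\qquad\text{for all }z\le0 .
\end{equation}
In particular $\tau'$ is productive at $Q$.

The open sets $\{q:\hat s_{\tilde\tau}(q)>0\}$, over all teams $\tilde\tau$, cover $[q_0,Q]$. Take finitely many teams $\tau_i$ and a continuous partition of unity $(\beta_i)$ on $[q_0,Q]$ such that $\beta_i(q)>0$ only if $\tau_i$ is productive at $q$. Arrange that all weight is on $\tau$ at $q_0$ and on $\tau'$ at $Q$. By compactness, $\sum_i\beta_i(q)\hat s_{\tau_i}(q)$ is bounded away from zero. Let $K\ge1$ bound $|x_j|$ and $|y_j|$ for these teams.

For $T\ge2K$, let $q(\ell)$ equal $q_0$ for $\ell\le0$ and $Q$ for $\ell\ge T$, and be linear in between. Put $m(\ell)=\exp(-\int_0^\ell q)$ and give $\tau_i$ the density $\beta_i(q(\ell))m(\ell)$. As $T\to\infty$, uniformly in $z$,
\begin{align*}
\frac{R(z)}{m(z)}
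&=\sum_i\int_{-K}^K\beta_i(q(z-y))\exp\Bigl(\int_{z-y}^zq\Bigr)s_{\tau_i}(y)\,dy\\
&=\sum_i\beta_i(q(z))\,\hat s_{\tau_i}(q(z))+o(1).
\end{align*}
Fix $T$ such that $R>0$ everywhere, and delete the locations above $2T$. All inputs are now at most $z_+:=2T$. The surplus is unchanged for $z\le2T-K$. For $z\in(2T-K,2T]$ it is a positive multiple of $\int_{z-2T}^\infty e^{Qy}s_{\tau'}(y)\,dy$, which is positive by \eqref{eq:top}.

\emph{Part 2.} Take $\omega_0$ and $k$ from Assumption~\ref{ass:novice}, and consider the team $(-De_k,\omega_0)$ with $D\ge1$. Its outputs are bounded uniformly in $D$. For each $q\le0$ it is productive at $q$ when $D$ is large, because $\int_{-D}^{y_k}e^{qz}dz\to\infty$. Hence there is a productive team at every $q\le q_0$.

For large $D$, a translate $\tau'$ of this team has one input equal to zero, while its other inputs and all its outputs are at least one. Then $s_{\tau'}=0$ on $(-\infty,0]$ and $s_{\tau'}=1$ on $(0,1]$. For large $Q$,
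\begin{equation}\label{eq:bottom}
\int_0^ze^{-Qy}s_{\tau'}(y)\,dy\ge\frac{1-(n+1)e^{-Q}}Q>0
\qquad\text{for all }z\ge1 .
\end{equation}
Repeat the construction on $[-Q,q_0]$, with $q(\ell)=q_0$ for $\ell\ge0$ and $q(\ell)=-Q$ for $\ell\le-T$. Delete the locations below $-2T$. All outputs are at least $z_-:=1-2T$. Where the deletion changes $R(z)$, the new surplus is a positive multiple of $\int_0^{z+2T}e^{-Qy}s_{\tau'}(y)\,dy$. This is positive for $z\ge z_-$ by \eqref{eq:bottom}.

In both parts $R$ is a finite sum of convolutions of a locally integrable function with a bounded function of compact support, so it is continuous.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:growth}}\label{app:growth}

\begin{proof}
For finite $q$, summing over units gives $\E\|A_{t+1}\|_q^q\le e^{q\lambda(q)}\E\|A_t\|_q^q$ under any policy. By Jensen's inequality,
\[
\E\log\|A_T\|_q\le\log\|A_0\|_q+T\lambda(q).
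\]
For $q=\infty$ the same bound holds along almost every path. For fixed $N$, $\|\cdot\|_1$ is at most a constant times $\|\cdot\|_q$. Hence $\gamma_N\le\gamma^*$.

Now fix $\gamma<\gamma^*$. Take a team productive at $q_0=1$ and both caps from Lemma~\ref{lem:caps}. Let $K$ bound $|x_j|$ and $|y_j|$ for the finitely many teams involved. After translating and rescaling, attach the caps at locations $2K$ and $-2K$. The lower cap does not affect $R$ on $[0,\infty)$, and the upper cap does not affect it on $(-\infty,0]$. We obtain a plan whose surplus is continuous and positive on $J$. Normalize its mass to one, so that $H\le1$. Lemma~\ref{lem:round} applies with $h=\min_JR$ and $r=\min\{h,1\}$, and $\epsilon_N\to0$. Since $\gamma<\gamma^*$ was arbitrary, all claims follow.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:size}}\label{app:size}

Put $\kappa:=p\lambda''(p)$ and $c_*:=\chi/p=\pi^2\Delta^2/(2\kappa)$. The \emph{level} of a unit with types $a$ is $\log\|a\|_p$. For smooth $\varphi$ define
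\[
\mathcal D\varphi:=\tfrac12\bigl(\Delta\varphi''+\kappa(\varphi')^2\bigr).
\]
Direct differentiation shows that, for $|u-u_0|<d/2$,
\begin{equation}\label{eq:cos}
\varphi(u)=\frac\Delta\kappa\log\cos\frac{\pi(u-u_0)}d
\quad\Longrightarrow\quad
\mathcal D\varphi(u)=-\frac{c_*}{d^2}.
\end{equation}

\begin{lemma}[Perturbed values]\label{lem:local}
Let $\varphi$ be smooth with compact support, and put $V(z):=\exp(pz+\varphi(z/L))$. As $L\to\infty$, uniformly over $a\in\R^n_{++}$ and $\omega$, with $\ell=\log\|a\|_p$,
\[
\E\sum_jV\bigl(\log F_j(a,\omega,\zeta)-\gamma^*\bigr)
\le\Bigl(1+\frac{\mathcal D\varphi(\ell/L)+o(1)}{L^2}\Bigr)\sum_jV(\log a_j),
\]
and $\sum_jV(\log a_j)=(1+O(1/L))V(\ell)$.
\end{lemma}

\begin{proof}
Put $u=\ell/L$, $q=p+\varphi'(u)/L$, $x_j=\log a_j-\ell$ and $y_j=\log F_j-\gamma^*-\ell$. All $x_j$ and $y_j$ are bounded above by a constant $C$, and $\sum_je^{px_j}=1$. On $\xi\le C$, every polynomial in $\xi$ times $e^{p\xi/2}$ is bounded. Taylor's theorem therefore gives, uniformly on this half-line,
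\[
\frac{V(\ell+\xi)}{V(\ell)}=e^{q\xi}+\frac{\varphi''(u)}{2L^2}\xi^2e^{p\xi}+O(L^{-3}),
\qquad e^{q\xi}=e^{p\xi}+O(L^{-1}).
\]
This proves the last claim. It also gives
\[
\frac{\E\sum_jV(\ell+y_j)-\sum_jV(\ell+x_j)}{V(\ell)}
=S+\frac{\varphi''(u)}{2L^2}\Delta(a,\omega)+O(L^{-3}),
\]
where $S=\E\sum_je^{qy_j}-\sum_je^{qx_j}$ and $\Delta(a,\omega)=\E\sum_jy_j^2e^{py_j}-\sum_jx_j^2e^{px_j}$. The function $\Delta(\cdot,\cdot)$ extends continuously to the compact set $\{a\ge0:\|a\|_p=1\}\times\Omega$, and equals $\Delta$ at $(a^*,\omega^*)$. Since $\Gamma(q,a,\omega)\le\lambda(q)$ and $\lambda'(p)=0$,
\[
S\le\bigl(e^{q(\lambda(q)-\gamma^*)}-1\bigr)\sum_je^{qx_j}
=\frac{\kappa\,\varphi'(u)^2}{2L^2}+O(L^{-3}).
\]
Given $\eta>0$, take a neighborhood of $(a^*,\omega^*)$ on which $|\Delta(a,\omega)-\Delta|<\eta$. There the inequality holds with $C\eta+O(1/L)$ in place of $o(1)$. Outside it, uniqueness of the maximizer and compactness give
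\[
S=e^{p(\Gamma(p,a,\omega)-\gamma^*)}-1+O(1/L)\le-c
\]
for large $L$, and the inequality holds as well.
\end{proof}

We also use the fact that, uniformly in $z$ and for bounded $k$,
\begin{equation}\label{eq:shift}
V\bigl(z+k/(pL^2)\bigr)=\bigl(1+k/L^2+O(L^{-3})\bigr)V(z).
\end{equation}

\begin{proof}[Proof of the upper bound on $\gamma_N$]
If $\Delta=0$, Proposition~\ref{prop:growth} suffices. Otherwise fix $\eta>0$ and $0<k<c_*/(1+2\eta)^2$. Put $L=(\log N)/p$ and $\gamma=\gamma^*-k/(pL^2)$. By \eqref{eq:cos}, there is a smooth, compactly supported $\varphi$ with $\mathcal D\varphi=-c_*/(1+2\eta)^2$ on $[0,1+\eta]$.

Fix any policy and history. Call the current date $0$ and rescale so that the highest type is one. Divide all types at date $t$ by $e^{\gamma t}$, let $z_{it}$ be their logarithms, and put $Z_t=\sum_iV(z_{it})$. Let $\sigma$ be the first date at which $\max_iz_{it}>(1+\eta/2)L$.

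Take $N$ large. Before $\sigma$, every unit has level at most $(1+\eta)L$. If its level is nonnegative, Lemma~\ref{lem:local} and \eqref{eq:shift} show that its contribution to $Z$ does not increase in expectation. If its level is negative, its contribution at the next date is at most $C$. Since $Z_0\le CN$, we get $\E Z_{\sigma\wedge T}\le CN(T+1)$. Also $Z_\sigma\ge cN^{1+\eta/2}$. Therefore
\[
\Pr[\sigma\le T]\le C(T+1)N^{-\eta/2}.
\]
The maximum of the $z_{it}$ rises by at most $C$ per period. With $T=\lceil L^4\rceil$,
\[
\E\max_iz_{iT}\le(1+\eta)L+CT\Pr[\sigma\le T]=O(L).
\]
This bound is uniform over policies and histories. Adding it over consecutive blocks of $T$ periods gives $\gamma_N\le\gamma+O(L^{-3})$. Hence $\liminf(\gamma^*-\gamma_N)(\log N)^2\ge pk$. Let $\eta\to0$ and $k\to c_*$.
\end{proof}

\begin{proof}[Proof of the lower bound on $\gamma_N$]
We build a plan from teams $a^*(\theta)$, with $\theta$ varying slowly over an interval of locations of length $L$.

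\emph{Step 1: expansion at the ideal team.} For $\theta$ near $p$, let $y_j(\theta)=\log F_j(a^*(\theta),\omega^*,\zeta)-\gamma^*$ for all $j$, and let $x_j(\theta)=\log a_j^*(\theta)$ for $j$ in the support of $a^*$. Sums involving $x_j(\theta)$ run over this support. Define
\[
\Psi(q,\theta):=\E\sum_je^{qy_j(\theta)}-\sum_je^{qx_j(\theta)}
=\bigl(e^{q(\Gamma(q,a^*(\theta),\omega^*)-\gamma^*)}-1\bigr)\sum_je^{qx_j(\theta)} .
\]
The smooth function $\lambda(q)-\Gamma(q,a^*(\theta),\omega^*)$ is nonnegative and vanishes at $\theta=q$. So, for some $B\ge0$,
\begin{equation}\label{eq:Psi}
\Psi(q,\theta)=\frac\kappa2(q-p)^2-\frac B2(q-\theta)^2+O\bigl(|q-p|^3+|\theta-p|^3\bigr).
\end{equation}
At $(p,p)$ this gives $\Psi_\theta=0$ and $\Psi_{q\theta}=B$. By \eqref{eq:Delta}, $\Psi_{qq}=\Delta$ there. Hence $B=\kappa-\Delta$, and in particular $\Delta\le\kappa$.

\emph{Step 2: a slowly varying profile.} Fix a smooth $\psi:(0,\infty)\to[0,1]$ equal to one on $(0,1]$ and zero on $[2,\infty)$. Define an odd function $\Theta$ by
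\[
1/\Theta(s)=1-\int_1^s\psi(r)r^{-2}dr\qquad(s>0).
\]
It is smooth, equals $s$ on $[-1,1]$, and equals a constant in $[1,2]$ on $[2,\infty)$. It satisfies $0\le s^2\Theta'(s)\le\Theta(s)^2\le s^2$. Fix $\eta\in(0,1/2)$. For small $v_0>0$ and $L\ge1/v_0$, put
\[
\tilde v(\ell)=\frac{\pi}{(1-\eta)L}\tan\frac{\pi\ell}L,
\qquad
v(\ell)=v_0\,\Theta\bigl(\tilde v(\ell)/v_0\bigr)
\qquad(|\ell|<L/2).
\]
The odd function $v$ extends smoothly to $\R$ with the constant values $\pm v_1$, where $v_1=v_0\Theta(2)$. Since $\tilde v'=(1-\eta)\tilde v^2+\pi^2/((1-\eta)L^2)$, the bounds on $\Theta'$ give
\begin{equation}\label{eq:riccati}
v^2-v'\ge\eta v^2-\frac{\pi^2}{(1-\eta)L^2}.
\end{equation}
Let $\delta=\max\{|v|,1/L\}$. Wherever $v$ is not locally constant we have $|\tilde v|\le2|v|$, and $\Theta''(\tilde v/v_0)\ne0$ only if $|v|\ge v_0$. It follows that
\begin{equation}\label{eq:slow}
|v'|\le C\delta^2,\qquad|v''|\le C\delta^3,\qquad 1/\delta\text{ is $C$-Lipschitz}.
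\end{equation}
Here and in Step 3, the constants do not depend on $v_0$, provided it is small.

\emph{Step 3: an infinite array.} If $\Delta\neq0$, put $b=-\Delta/\kappa\ge-1$ and $\alpha=\Delta^2/(2\kappa)$. If $\Delta=0$, take any $b>0$ and put $\alpha=\kappa b$. Define
\[
\theta(\ell)=p+bv(\ell),\qquad q(\ell)=p+(2+b)v(\ell),\qquad
G(\ell)=\exp\Bigl(-\int_0^\ell q\Bigr).
\]
For small $v_0$ we have $p/2\le q\le2p$. At location $\ell$, use density $-G'(\ell)$, regime $\omega^*$ and inputs $x_j(\theta(\ell))$. In positions with $a_j^*=0$, use the input $(6/p)\log\delta(\ell)$. By \eqref{eq:slow} this defines a strand, and its mass above $\ell$ is $G(\ell)$. Evaluate it at the rate
\[
\gamma=\gamma^*-\varepsilon,\qquad
p\varepsilon=\frac{\alpha}{L^2}\Bigl(\frac{\pi^2}{1-\eta}+\eta\Bigr).
\]
By monotonicity, its outputs are at least $y_j(\theta(\ell))+\varepsilon$.

Fix $z$. Below, $q,\theta,v,\delta$ and their derivatives are evaluated at $z$ unless another argument is shown. Let $\xi(\cdot)$ be any of the functions $x_j(\cdot)$ or $y_j(\cdot)+\varepsilon$, with derivative $\dot\xi$. The mass of locations with $\ell+\xi(\theta(\ell))\ge z$ is $G(\ell_\xi)$, where $\ell_\xi+\xi(\theta(\ell_\xi))=z$. By \eqref{eq:slow}, uniformly in $\zeta$,
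\begin{align*}
\ell_\xi-z&=-\xi+\xi\dot\xi\,\theta'+O(\delta^3),\\
G(\ell_\xi)/G(z)&=e^{q\xi}\bigl(1-q\,\xi\dot\xi\,\theta'-\tfrac12\xi^2q'\bigr)+O(\delta^3).
\end{align*}
For a position with $a_j^*=0$, the corresponding location solves $\ell-z=(6/p)|\log\delta(\ell)|$. Then $G(\ell)/G(z)\le\delta(\ell)^3$. The Lipschitz bound gives $1/\delta(z)\le1/\delta(\ell)+C|\log\delta(\ell)|\le2/\delta(\ell)$, so these inputs cost only $O(\delta^3)G(z)$.

Add the expected output terms and subtract the input terms. Since $\varepsilon=O(\delta^2)$ and $\E\sum_je^{qy_j(\theta)}=1+O(\delta)$, we obtain
\begin{align*}
\frac{R(z)}{G(z)}
&\ge p\varepsilon+\Psi-\Bigl(\Psi_{q\theta}-\frac{\Psi_\theta}q\Bigr)\theta'-\frac12\Psi_{qq}\,q'-C\delta^3\\
&\ge p\varepsilon+\Bigl[\frac{\kappa(2+b)^2}2-2B\Bigr]v^2-\Bigl[Bb+\frac{\Delta(2+b)}2\Bigr]v'-C\delta^3,
\end{align*}
where the second line uses Step 1. If $\Delta\ne0$, both brackets equal $\alpha$. If $\Delta=0$, the first is at least $\alpha$ and the second equals $\alpha$. By \eqref{eq:riccati} and the choice of $\varepsilon$,
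\[
R/G\ge\alpha\eta\,(v^2+L^{-2})-C\delta^3 .
\]
Since $\delta\le2v_0$, we can now fix $v_0$ so small that
\begin{equation}\label{eq:bulk}
R(z)\ge\frac{\alpha\eta}{2L^2}\,G(z)\qquad\text{for all }z .
\end{equation}

\emph{Step 4: caps.} For $\pm\ell\ge L/2$, the array uses a fixed team $\tau_\pm$ and an exponential density with exponent $q_\pm=p\pm(2+b)v_1$. These do not depend on $L$. At the rate $\gamma^*$, equation \eqref{eq:Psi} gives
\[
q_\pm\hat s_{\tau_\pm}(q_\pm)\ge\Psi(q_\pm,p\pm bv_1)-nv_1^3\ge\alpha v_1^2-Cv_1^3>0,
\]
provided $v_0$ was chosen small enough. Since $q_-<p<q_+$ and $p$ is the only minimizer of $\lambda$, Lemma~\ref{lem:caps} applies at the rate $\gamma^*$. It gives an upper cap for $\tau_+$ and a lower cap for $\tau_-$, both independent of $L$. Lowering the rate to $\gamma$ only raises outputs and surplus.

Choose $K$, independent of $L$, that bounds $|x_j|$ and $|y_j|$ for $\tau_\pm$ and the teams in the caps, and bounds $x_j$ and $y_j$ from above for all other teams. Attach the caps at $\pm(L/2+2K)$, scaled to match the density. For $|z|\le L/2+K$ the surplus is unchanged, so \eqref{eq:bulk} holds. For the other $z\in J$, locations in $[-L/2,L/2]$ do not contribute, because inputs and outputs are monotone along the strand. These $z$ form two intervals of fixed length, on which Lemma~\ref{lem:caps} and compactness give $R(z)\ge cG(z)$. We thus have a plan with a bounded number of strands, $|J|=L+O(1)$, and
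\[
R(z)\ge cL^{-2}G(z),\qquad H(z)\le CG(z)\qquad(z\in J).
\]

\emph{Step 5: counting units.} The total mass is at most $CG(-L/2)$, and $G\ge cG(L/2)$ on $J$. Because $v$ is odd, $G(L/2)/G(-L/2)=e^{-pL}$. After normalizing the mass, Lemma~\ref{lem:round} applies with $r=cL^{-2}$ and $h=cL^{-2}e^{-pL}$. Given a large $N$, define $L$ by $N=L^6e^{pL}$. Then $Nrh\ge cL^2$, so $|J|\epsilon_N=o(L^{-2})$. Since $L\sim(\log N)/p$, the resulting ladder has growth at least
\[
\gamma^*-\frac{p\alpha\bigl(\pi^2/(1-\eta)+\eta\bigr)+o(1)}{(\log N)^2}.
\]
If $\Delta\ne0$, then $p\alpha\pi^2=\chi$, and we let $\eta\to0$. If $\Delta=0$, we let $b\to0$. A diagonal choice over $N$ gives the ladders and rotations in the statement. It also gives profiles that are balanced at rates $\gamma^*-(\chi+o(1))/(\log N)^2$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:linear}}\label{app:linear}

\begin{proof}
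Assumption~\ref{ass:crs} is immediate. Assumption~\ref{ass:novice} holds for any $k$ whose row has a positive off-diagonal entry. We have $\lambda(q)=\log\|M\|_q$. For $q<1$,
\[
\|M\|_q\ge\max_k\|Me_k\|_q\ge\max_k\|Me_k\|_1=\|M\|_1 .
\]
A fixed rotation $P$ has growth rate $\log\rho(P(I_N\otimes M))$. The displayed formula in the corollary now follows from Proposition~\ref{prop:growth}.

\emph{Part 1.} Let $1<q<\infty$. In the variables $\mu_k=a_k^q$, the problem is to maximize $\sum_j(\sum_kM_{jk}\mu_k^{1/q})^q$ over the simplex. Each summand is a concave CES function with positive weights. In the interior, its Hessian is negative definite along the simplex. Moving mass $\epsilon$ to a zero coordinate gains order $\epsilon^{1/q}$ and loses $O(\epsilon)$. So the maximizer is unique, interior and nondegenerate. It is characterized by the first-order condition, which is \eqref{eq:foc} when $q=p$. By the implicit function theorem it is real analytic in $(q,M)$.

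Put $\Lambda(r)=\lambda(1/r)$ for $r\in[0,1]$. Let $a$ be the maximizer at $q$ with $\|a\|_q=1$, and put $\nu_j=(Ma)_j^q/\|Ma\|_q^q$. H\"older's inequality gives
\[
\Lambda(r)\ge\log\sum_{j,k}M_{jk}\,\nu_j^{1-r}\mu_k^{r},
\]
with equality at $r=1/q$. The second derivative of the right side is a variance of $\log(\mu_k/\nu_j)$ under positive weights. It vanishes only if $\mu$ and $\nu$ are uniform, which would make all row sums equal. Hence $\Lambda''>0$ on $(0,1)$.

It remains to exclude the endpoints. By the triangle and H\"older inequalities,
\[
\|M\|_q\le\Bigl(\sum_k\|Me_k\|_q^{q/(q-1)}\Bigr)^{(q-1)/q}.
\]
Let $k^*$ be the column with the largest sum. As $q\downarrow1$, the logarithm of the right side is $\log\|Me_{k^*}\|_q+o(q-1)$. The function $\log\|Me_{k^*}\|_q$ equals $\lambda(1)$ at $q=1$ and has a negative derivative there. So $q=1$ is not a minimizer. The same argument for $M^\top$ excludes $q=\infty$. Thus the minimizer $p$ is unique and lies in $(1,\infty)$, and $\lambda''(p)=\Lambda''(1/p)/p^4>0$.

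\emph{Part 2.} A permanent assignment has growth rate $\log\rho(M)$. This equals $\gamma^*$ exactly when the right Perron vector $a$ attains $\|M\|_q$ for some $q\in(1,\infty)$. The first-order condition at $a$ reads $M^\top a^{q-1}=\rho(M)a^{q-1}$, which is the stated condition.

\emph{Part 3.} The set $\mathcal U$ is a union of $n^2$ open convex cones. They are mapped onto one another by row and column permutations, which preserve $\Delta$. By Part 1, $p$ and $\Delta$ are real analytic on each cone. It therefore suffices to find one $M\in\mathcal U$ with $\Delta\ne0$.

Take a positive probability vector $\nu$ close to $(\frac12,\frac12,0,\dots,0)$ with a unique largest entry. Choose $\mu=(1-t,\frac t{n-1},\dots,\frac t{n-1})$, with $0<t<1-1/n$, to have the same Shannon entropy. That entropy is close to $\log2\in(0,\log n)$. So $\Var_\mu(\log\mu)$ is bounded away from zero, whereas $\Var_\nu(\log\nu)$ can be made arbitrarily small. Put $M_{jk}=\sqrt{\nu_j\mu_k}$. Then $M\in\mathcal U$ and
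\[
\Lambda(r)=\log\|\sqrt\nu\|_{1/r}+\log\|\sqrt\mu\|_{1/(1-r)}.
\]
Its derivative at $1/2$ is the difference of the two entropies, which is zero. Hence $p=2$, $a^*=\sqrt\mu$, $\hat a=\sqrt\nu$, and $4\Delta=\Var_\nu(\log\nu)-\Var_\mu(\log\mu)<0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pareto}}\label{app:pareto}

\begin{proof}
Existence was shown at the end of Appendix~\ref{app:size}. Take any such sequence, rescale so that $\|A^N\|_p=1$, and put $L=(\log N)/p$. The rate is $\gamma^*-(c_*+o(1))/(pL^2)$. Under the assignment that balances $A^N$, let $w_N$ be the probability measure that, for each unit of level $\ell$, puts mass $e^{p\ell}$ at $\ell/L\le0$. Its mass below $-1-\eta$ is at most $N^{-\eta}$. So every subsequence has a further subsequence that converges weakly to a probability measure $w$ on $[-1,0]$.

Fix a smooth, compactly supported $\varphi$. For large $L$, the function $V$ of Lemma~\ref{lem:local} is increasing. Balance then implies that the expected sum of $V$ over outputs is at least its sum over inputs. Apply Lemma~\ref{lem:local} and \eqref{eq:shift}, multiply by $L^2$, and pass to the limit. This gives
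\begin{equation}\label{eq:test}
\int e^{\varphi}\,(c_*+\mathcal D\varphi)\,dw\ge0 .
\end{equation}
Suppose that $w$ gives no mass to some open subinterval of $(-1,0)$. Then $w$ is carried by two disjoint closed intervals, each shorter than some $d<1$. By \eqref{eq:cos}, we can choose $\varphi$ with $\mathcal D\varphi=-c_*/d^2<-c_*$ on both, which contradicts \eqref{eq:test}. So $w$ has full support on $[-1,0]$.

Fix $u\in[0,1)$ and a small $\eta>0$. Along the subsequence, the units with $\ell/L\in(-u-2\eta,-u-\eta)$ have total value bounded away from zero. There are thus at least $cN^{u+\eta}\ge\lceil N^u\rceil$ of them. Each contains an agent of type at least $n^{-1/p}N^{-(u+2\eta)/p}$. On the other hand, $A^N_{(k)}\le k^{-1/p}$ for every $k$. Since $\eta$ and the original subsequence were arbitrary, $A^N_{(\lceil N^u\rceil)}=N^{-u/p+o(1)}$. Divide by the case $u=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:assortative}}\label{app:assortative}

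\begin{proof}
Put $d=1+\max_{j,k}\log(a_j^*/a_k^*)$, and fix $T$ with $(T-1)|\Delta|>d^2$. By \eqref{eq:account}, the loss $\gamma^*-\log(\|A_{t+1}\|_p/\|A_t\|_p)$ is nonnegative at each date. If the proposition fails, there is a sequence of organizations, stratifying policies and windows of $T$ consecutive periods over which the total loss tends to zero.

Label the dates of the window $0,\dots,T-1$. Rescale so that $\|A_0\|_p=1$, and divide types at date $t$ by $e^{\gamma^*t}$. Total value then tends to one at each date. By \eqref{eq:account}, compactness and uniqueness of the ideal team, all but $o(1)$ of this value lies in units that use $\omega^*$ and have $a/\|a\|_p$ within $o(1)$ of $a^*$. Call these units good.

Suppose that, at some date, all occupants of $j$ have types at least as high as all occupants of $k$. Any two good units, with levels $\ell$ and $\ell'$, then satisfy
\[
\ell+\log a_j^*\ge\ell'+\log a_k^*-o(1).
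\]
So their levels differ by at most $d$. If $S_t$ is the value-weighted variance of the levels of good units at date $t$, it follows that $0\le S_t\le d^2$.

Let $\mu$ and $\nu$ be the value-weighted distributions of $\log a_j^*$ and $\log\hat a_j$, so that $\Var\nu-\Var\mu=\Delta$. Consider the value-weighted variance of log type at date $t+1$. Among agents leaving good units of date $t$, it is $S_t+\Var\nu+o(1)$. Among agents entering good units of date $t+1$, it is $S_{t+1}+\Var\mu+o(1)$. Each group has log types in an interval of bounded length, and their intersection holds all but $o(1)$ of the value. The two variances therefore differ by $o(1)$, and
\[
S_{t+1}-S_t=\Delta+o(1),\qquad t=0,\dots,T-2 .
\]
Summing gives $(T-1)|\Delta|\le d^2+o(1)$, a contradiction.
\end{proof}

\end{document}
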